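\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\del}{\backslash}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}

\title{Positroids: Counting the Excluded Minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  A positroid is a matroid that is represented by some real matrix
  whose maximal minors are nonnegative.  We show that, up to
  isomorphism, the class of positroids has $n!\,2^{-n+o(n)}$ excluded
  minors with $n$ elements, and we construct a family of that size.
\end{abstract}

\maketitle

\section{Introduction}

A positroid is a matroid that can be represented by a real matrix of
full row rank with no negative maximal minor.  We do not fix an order
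on the ground set, and we count matroids up to isomorphism.  The class
$\mathcal{P}$ of positroids is minor-closed and contains the lattice
path matroids.  Bonin~\cite{lpm} showed that the excluded minors of
lattice path matroids form five families, each with one or two integer
parameters, along with four other matroids.  The corresponding problem
for $\mathcal{P}$ is open.  We determine the size of its answer:
$\mathcal{P}$ has $n!\,2^{-n+o(n)}$ excluded minors with $n$ elements.
Thus no list of the kind in~\cite{lpm} exists for $\mathcal{P}$.  We
do not describe every excluded minor, but we give an explicit family,
indexed by pairs of permutations, whose size is within a factor
$2^{o(n)}$ of the total.  Section~2 collects our tools, and Section~3
contains the theorem and its proof.

Positroids were introduced by S.~Blum~\cite{blum}, as base-sortable
matroids, and by A.~Postnikov~\cite{post}.  S.~Oh~\cite{oh} proved
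that lattice path matroids are positroids, and F.~Ardila,
F.~Rinc\'on, and L.~Williams~\cite{arw,arw2} developed much of the
matroid theory of $\mathcal{P}$.  The work closest to ours is the
following.  Blum found the excluded minors of rank three.
J.~Bonin~\cite{char} constructed several multi-parameter families of
excluded minors.  H.~Park~\cite{park} used forbidden configurations
for interval hypergraphs to study the paving excluded minors of
interval positroids, and so found more excluded minors of
$\mathcal{P}$.  We borrow two ideas from these papers: that of
treating positroid orders as circular-arc orders of a hypergraph, and
that of obtaining minimality from circuit-hyperplanes that disappear
in every minor.  D.~Mayhew, M.~Newman, and G.~Whittle~\cite{fractal}
began the study of how the number of excluded minors of a class
compares with the number of its members.  They call a class fractal if
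the excluded minors dominate, and they conjectured that gammoids and
real-representable matroids form fractal classes.  Both classes
contain $\mathcal{P}$.  For $\mathcal{P}$ we show that the ratio is
$2^{-n+o(n)}$, so $\mathcal{P}$ is not fractal, even in their weak
sense.

\section{Background}

Our matroid notation follows~\cite{ox}.  A set $F$ \emph{splits} a set
$X$ if $X\cap F$ and $X-F$ are nonempty.  It \emph{crosses} $X$ if it
splits both $X$ and the complement of $X$.

\subsection{Connected sets and flacets}
Let $M$ be a matroid on $E$.  A set $X$ is \emph{connected} if $M|X$
is connected, and \emph{coconnected} if $M^*|X$ is.  Put
$\sqcap(X,Y)=r(X)+r(Y)-r(X\cup Y)$ and $\lambda(X)=\sqcap(X,E-X)$.  A
rank computation shows that
\begin{equation}\label{eq:sep}
  \lambda(J)=\sqcap(J,Z)\quad\text{if $J$ is a separator of $M/Z$.}
\end{equation}
Let $M$ be connected.  If $K$ is a component of $M/g$, then $K\cup g$
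is connected, and $M$ is the parallel connection at $g$ of its
restrictions to these sets~\cite[Theorem 7.1.16]{ox}.  If $K$ is a
component of $M\del g$, then each circuit through $g$ meets $K$.

A \emph{flacet} of $M$ is a connected set $F$ for which $E-F$ is
coconnected and $|F|,|E-F|\geq2$.  Flacets are flats, their
complements are the flacets of $M^*$, and $M$ is determined by its
rank, its flacets, and their ranks~\cite{fs}.

\begin{lemma}\label{lem:between}
  In a connected matroid, let $X$ be connected and $Y$ be coconnected,
  with $X\cap Y=\emptyset$ and $|X|,|Y|\geq2$.  Some flacet contains
  $X$ and misses $Y$.
\end{lemma}

\begin{proof}
  If $F$ is connected and $K$ is a component of $M/F$, then
  $\sqcap(K,F)>0$ by (\ref{eq:sep}), so $F\cup K$ is connected.  Take
  a maximal connected set $F$ that contains $X$ and misses $Y$.  One
  component of $M/F$ contains $Y$, so there is no other.
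\end{proof}

For the rest of this subsection, $M$ is $3$-connected and $|E|\geq4$.
A flacet $F$ \emph{survives the deletion of $g$} if deleting $g$ from
whichever of $M|F$ and $M/F$ contains it leaves a connected matroid.
In that case $F-g$ is a flacet of $M\del g$.  Each flacet $R$ of
$M\del g$ arises in this way, from $F=\cl_M(R)$.  Survival under
contraction is defined dually.  By a theorem of Tutte~\cite[Theorem
4.3.1]{ox}, $F$ survives at least one of the two operations.  If it
survives both, it is \emph{stable at $g$}.

\begin{lemma}\label{lem:pieces}
  Let $F$ be a flacet of $M$ and let $g\in F$.
  \begin{itemize}
  \item[(i)] If $K$ is a component of $(M|F)/g$, then $K\cup g$ is a
    flacet.
  \item[(ii)] If $F-g$ is disconnected, then each of its components
    that is not a singleton is a flacet.
  \end{itemize}
\end{lemma}

\begin{proof}
  In each case the set $Z$ in question is a connected flat with
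  $\sqcap(Z,F-Z)\leq1$.  One component of $M/Z$ contains $E-F$.  Any
  other component $J$ has $\lambda(J)\leq1$ by (\ref{eq:sep}), and so
  is a singleton.  However, $M/Z$ has no loops or coloops.
\end{proof}

\begin{lemma}\label{lem:leaf}
  Let $F$ be connected, $b\in F$, and $\emptyset\ne Z\subseteq F-b$.
  For some $g\in Z$, one component of $(M|F)/g$ contains $(Z-g)\cup
  b$.
\end{lemma}

\begin{proof}
  Let $K_g$ be the component of $(M|F)/g$ that contains $b$, and
  choose $g\in Z$ to maximize $|K_g|$.  If some $z\in Z$ were outside
  the connected flat $K_g\cup g$, then this flat would be connected in
  $M/z$, and so would lie in $K_z$.
\end{proof}

\subsection{Positroids}
Intervals are cyclic intervals unless we say otherwise.  The cyclic
order of the columns in a representation with nonnegative maximal
minors is a \emph{positroid order}.  Disjoint sets $X$ and $Y$
\emph{interlace} if some $x,x'\in X$ and $y,y'\in Y$ occur in the
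cyclic order $x,y,x',y'$.  The following facts are
from~\cite{arw,arw2,char}.

\begin{prop}\label{prop:pos}
  The class $\mathcal{P}$ is closed under direct sums and $2$-sums.  A
  positroid order of a matroid is one for its dual, and it induces one
  on each minor.  Furthermore:
  \begin{itemize}
  \item[(i)] in a positroid order, no connected set interlaces a
    disjoint coconnected set;
  \item[(ii)] an order on a connected matroid is a positroid order if
    and only if all flacets are intervals;
  \item[(iii)] an order is a positroid order if the bases are the
    $r$-sets $B$ that satisfy a system of inequalities $|B\cap I|\leq
    c_I$ in which each $I$ is an interval.
  \end{itemize}
\end{prop}

By an \emph{ordered positroid} we mean a positroid $N$ on
$\mathbb{Z}/m\mathbb{Z}$, with no loops or coloops, for which the
usual order is a positroid order.  We write its intervals as intervals
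of at most $m$ integers.  Let $f(i)$ be the least $j>i$ with
$i\in\cl[i+1,j]$, and let $\pi$ be the reduction of $f$ modulo $m$.
The interval $[i,f(i)]$ is an \emph{arc}, of \emph{length} $f(i)-i$,
and $[f(i),i+m]$ is its \emph{dual arc}.  The next result is
from~\cite{kls,oh,post}.

\begin{prop}\label{prop:perm}
  The map $N\mapsto\pi$ is a bijection onto the permutations with no
  fixed points.  The nullity of an interval is the number of arcs that
  it contains.  The bases of $N$ are the $r(N)$-sets $B$ with $|B\cap
  I|\leq r(I)$ for all intervals $I$.  The arcs of $N^*$ are the dual
  arcs of $N$.
\end{prop}

A \emph{gap} of a set is a maximal interval that misses it.  By
Proposition~\ref{prop:pos}(i), each gap of a connected set $K$ is a
separator of $N/K$.

\begin{lemma}\label{lem:cover}
  Let $I$ be a proper interval of a connected ordered positroid $N$.
  \begin{itemize}
  \item[(i)] The components of $N|I$ are intervals.  In particular,
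    arcs are connected.
  \item[(ii)] If $I$ and $N\del g$ are connected and $g$ is interior
    to two arcs that lie in $I$, then $I-g$ is connected.
  \end{itemize}
\end{lemma}

\begin{proof}
  If a component $K$ had a gap $J\subseteq I$, then (\ref{eq:sep})
  would give $\lambda(J)=\sqcap(J,K)=0$.  The two ends of an arc lie
  in a circuit within that arc, so (i) follows.

  For (ii), counting arcs shows that the parts of $I$ on the two sides
  of $g$ are not skew, so some component $K$ of $I-g$ meets both.  By
  (i), applied to $N\del g$, the set $\{g\}$ is a gap of $K$.  Since
  $g$ is not a coloop, $g\in\cl(K)$.  As $I$ is connected, $K=I-g$.
\end{proof}

An element $g$ is a \emph{hinge} of a matroid if there are circuits
$C$ and $C'$ with $C\cap C'=\{g\}$ and $r(C\cup C')=r(C)+r(C')-1$.  If
$N$ is connected and $N/g$ is not, then $g$ is a hinge of $N$.

\begin{lemma}\label{lem:hinge}
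  If $g$ is a hinge of an ordered positroid and $f^{-1}(g)<i<g<f(i)$,
  then $f(i)>f(g)$.
\end{lemma}

\begin{proof}
  The restriction to $C\cup C'$ is the parallel connection of $C$ and
  $C'$, and by Proposition~\ref{prop:pos}(i) both circuits are
  intervals of it.  So we may assume that $a\in C\subseteq[a,g]$ and
  $b\in C'\subseteq[g,b]$, where $b<a+m$.  Now $[a,g]-C$ is a
  separator of $N/C$, and $[g,b]-C'$ is a separator of $N/C'$.  Hence
  $r[a,b]=r[a,g]+r[g,b]-1$.  By Proposition~\ref{prop:perm}, each arc
  in $[a,b]$ lies in $[a,g]$ or in $[g,b]$.  The result follows since
  $a\leq f^{-1}(g)$ and $f(g)\leq b$.
\end{proof}

\begin{lemma}\label{lem:recover}
  Let $Y_1,\ldots,Y_t$, with $t\geq3$, partition the ground set of a
  connected positroid.  Assume that no $Y_i$ contains a flacet or the
  complement of one.  If $Y_1,\ldots,Y_t$ are consecutive intervals in
  each of two positroid orders, then an automorphism that fixes each
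  set $Y_i$ takes one order to the other.
\end{lemma}

\begin{proof}
  A flacet that splits $Y_i$ meets it in an initial or a final
  segment, and its intersections with the other sets $Y_j$ determine
  which.  So the bijection that matches the two orders on each $Y_i$
  fixes every flacet.
\end{proof}

\subsection{Circular families and patterns}
For a family $\cT$ of subsets of $E$, a \emph{$\cT$-order} is a cyclic
order in which each member is an interval.  If one exists, $\cT$ is
\emph{circular}.  Three sets that have a common element are not
circular if each has an element outside the other two.

Let $\cO$ be a minimal non-circular family.  By a theorem of
Tucker~\cite{tucker}, in the circular form given by Safe~\cite{safe},
there is a set $W$ of \emph{witnesses} on which the traces of the
members are not circular, and for which one of the following holds:
\begin{itemize}
\item[(a)] $|\cO|=4$ and $|W|=6$, or
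\item[(b)] $W=\{w_0,w_1,\ldots,w_k\}$ and, after complementing some
  members, the traces are
  $\{w_1,w_2\},\{w_2,w_3\},\ldots,\{w_k,w_1\}$.
\end{itemize}
The members, after this complementation, are the \emph{sides} of
$\cO$.  No element is in more than five sides.  Indeed, among any six
sides, some three each have a witness outside the other two, so a
common element would contradict minimality.

We get the next result by taking the branches at a centroid of the
PC-tree of $\cT$~\cite{pc}.

\begin{prop}\label{prop:pc}
  Let $\cT$ be a circular family on $E$, where $|E|\geq3$.  There is a
  partition of $E$ into parts of size at most $|E|/2$, each of which
  is an interval in every $\cT$-order and is crossed by no member of
  $\cT$, such that either
  \begin{itemize}
  \item[(P)] no member of $\cT$ crosses any union of parts, or
  \item[(C)] there are at least four parts and, up to reversal, they
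    have the same cyclic order in all $\cT$-orders.
  \end{itemize}
\end{prop}

In case (C), two elements that no member separates are in the same
part, since either can be moved to either side of the other.

Two linear orders on a set determine a \emph{relative permutation}.
We use its substitution decomposition~\cite{aa}.  The common linear
intervals that overlap no other such interval form a rooted tree.  The
children of a node have a relative permutation, the \emph{pattern} of
the node.  If this is not monotone, the node is \emph{prime}.  Each
common linear interval contains a given prime node, misses it, or lies
in one of its children.  A simple permutation that occurs in the
relative permutation occurs in the pattern of some node, and every
permutation occurs in some simple permutation.

Finally, we need the theorem of Marcus and Tardos~\cite{mt}.

\begin{prop}\label{prop:mt}
  For each permutation $\Pi$, there is a constant $C$ such that at
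  most $C^m$ permutations of length $m$ avoid $\Pi$.
\end{prop}

\section{The Number of Excluded Minors of Positroids}

Let $p(n)$ be the number of positroids with $n$ elements, and let
$x(n)$ be the number of excluded minors of $\mathcal{P}$ with $n$
elements.

\begin{thm}\label{thm:main}
  As $n\to\infty$,
  $$x(n)=n!\,2^{-n+o(n)}\qquad\text{and}\qquad
  x(n)/p(n)=2^{-n+o(n)}.$$
\end{thm}

Throughout, $n$ is large.  The subsections below divide the proof as
follows.
\begin{itemize}
\item[(3.1)] We construct $n!\,2^{-n}/n^{O(1)}$ excluded minors, and
  we show that $p(n)=n!\,2^{o(n)}$.
\item[(3.2)] For an arbitrary excluded minor $M$, we study the flacets
  that are lost in $M\del e$ or in $M/e$.
\item[(3.3)] We show that orders for these two minors can be chosen
  whose relative permutation avoids a fixed pattern.  This gives
  $x(n)\leq n!\,2^{O(n)}$.
\item[(3.4)] We discard the excluded minors for which the permutation
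  of $M\del e$ is very atypical.  For the others, this permutation
  determines $M$ up to $2^{o(n)}$ choices.
\item[(3.5)] From the fact that $M$ is not a positroid, we deduce that
  there are only $(n/2)!^2\,2^{o(n)}$ choices for the permutation.
\end{itemize}

\subsection{Lower bounds}
Write $n=2k+t+8$ with $t\in\{4,5\}$.  Divide a cyclically ordered
$n$-set into consecutive intervals $X,T,Y,T'$ of sizes $k,t,k,8$, and
put $P=T\cup T'$.  Choose bijections $u:X\to Y$ and $v:Y\to X$, where
$u$ maps the last element of $X$ to the first element of $Y$.  Let
$\pi$ extend $u$ and $v$ and send each element of $P$ to the fifth
element of $P$ after it.  Let $Q$ be the corresponding positroid.

By Proposition~\ref{prop:perm}, $Q$ has rank $r=k+5$, and an interval
$I$ has rank $\min(5,|I\cap P|)+c(I)$, where $c(I)$ is $|I-P|$ minus
the number of arcs of $u$ and $v$ in $I$.  The inequality for an
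interval that splits $T$ or $T'$ is redundant: shrink the interval if
$|I\cap P|\leq5$, and enlarge it otherwise.  Intervals that miss $P$
are independent, and those that contain $P$ span.  So the bases of $Q$
are the $r$-sets $B$ with
\begin{equation}\label{eq:Q}
  |B\cap I|\leq t+c(I)\ \text{ if }I\cap P=T,\qquad
  |B\cap I|\leq 5+c(I)\ \text{ if }I\cap P=T'.
\end{equation}
For these intervals, $c(I)\geq\max(|I\cap X|,|I\cap Y|)$.  Each
permutation of $T$ is an automorphism of $Q$.

Let $w$ be the first element of $T$ and put $S=T-w$.  The independent
sets of $Q$ that do not contain $S$ are those of a matroid $Q'$.  To
see this, let $I$ and $J$ be such sets with $|I|<|J|$, and suppose
that adding $s\in J$ to $I$ would complete $S$.  Replace $s$ in $J$ by
an element of $S-J$, and augment $I$ in $Q$ from the resulting
independent set.  By Proposition~\ref{prop:pos}(iii), the given order
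is a positroid order of $Q'$.

Fix distinct $y_1,y_2\in S$.  Let $F_1$ consist of $X$, $y_1$, and the
four elements of $T'$ next to $X$.  Let $F_2$ consist of $Y$, $y_2$,
and the rest of $T'$.  Both sets satisfy (\ref{eq:Q}) and $|B\cap
S|\leq|S|-1$ strictly, so each single exchange in either of them gives
a basis of $Q'$.  We may therefore remove $F_1$ and $F_2$ from the
bases, reversing two circuit-hyperplane relaxations.  Let $M(u,v)$ be
the resulting matroid.  Its bases are the $r$-sets that satisfy
(\ref{eq:Q}) and contain none of $S$, $F_1$, $F_2$.

\begin{lemma}
  The matroid $M=M(u,v)$ is an excluded minor of $\mathcal{P}$.
\end{lemma}

\begin{proof}
  Reordering $T$ keeps the sets in (\ref{eq:Q}) intervals, and it can
  make any two of $S,F_1,F_2$ intervals.  If $w$ is removed, it can
  make all three intervals.  Each element $g\ne w$ is in one of these
  three sets, whose constraint is void in $M\del g$.  Also, $g$ is
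  outside $F_1$ or $F_2$, whose constraint is void in $M/g$.  By
  Proposition~\ref{prop:pos}(iii), all proper minors of $M$ are
  positroids.

  An $r$-subset of $X\cup P$ other than $F_1$ is a basis if it does
  not contain $S$ and has at most five elements in $T'$.  Thus $M|T'$
  is $U_{5,8}$.  Take a basis that consists of $y_1$, five elements of
  $T'$, and all but one element of $X$.  The fundamental cocircuit of
  $y_1$ contains $T$ and misses $T'$.  Next, fix $z_i\in F_i\cap T'$,
  and take a basis that consists of $X\cup(T-y_1)$ and $6-t$ elements
  of $T'-z_1$.  The fundamental cocircuit of $w$ contains $z_1$ and
  misses the circuit $S$.

  In a positroid order of $M$, the circuit-hyperplanes $F_1$ and $F_2$
  would be disjoint intervals, and $T$ would not interlace $T'$.  This
  forces the cyclic order $z_1,y_1,w,y_2,z_2$, up to reversal.  Then
  $S$ interlaces the second cocircuit, which is impossible.
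\end{proof}

\begin{lemma}\label{lem:lower}
  We have $x(n)\geq n!\,2^{-n}/n^{O(1)}$.
\end{lemma}

\begin{proof}
  Suppose that an isomorphism from $M(u,v)$ to $M(u',v')$ fixes $P$
  pointwise and fixes the set $X$.  It is then an isomorphism between
  the two matroids $Q'$.  The exchanges above, and their counterparts
  for $Y$, show that $Q'$ is connected.  The sets $X$ and $Y$ are
  independent and coindependent.  Apply Lemma~\ref{lem:recover} to the
  partition into $X$, $Y$, and singletons: the two ordered positroids
  $Q'$ are equal.

  The arc of $u$ from the end of $X$ to the start of $Y$ is a circuit
  of $Q$ that contains $T$.  So the intervals in (\ref{eq:Q}) that meet
  both $X$ and $Y$ have the same rank in $Q'$ as in $Q$.  These ranks
  determine $u$ and $v$, so $(u,v)=(u',v')$.

  Excluded minors are $3$-connected by Proposition~\ref{prop:pos}.
  They have $O(n^2)$ flacets, since each flacet survives in $M\del g$
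  or in $M/g$.  So the elements of $P$ and the flacet $F_1$ can be
  located in a given excluded minor in $n^{O(1)}$ ways.  There are
  $k!\,(k-1)!$ pairs $(u,v)$, which gives the result.
\end{proof}

\begin{lemma}\label{lem:p}
  We have $p(n)=n!\,2^{o(n)}$.
\end{lemma}

\begin{proof}
  Allowing for loops and coloops in Proposition~\ref{prop:perm} gives
  $p(n)=O(n!)$.  Fix $q\geq2$ and cut the circle into $2q$ cells of
  nearly equal size.  For each pair of opposite cuts, say $a'|a$ and
  $b|b'$, let $\pi$ interchange $a$ with $b$, and $a'$ with $b'$.  Let
  $\pi$ send every other element to a cell other than its own.  By
  Stirling's formula, there are at least
  $n!\,(1-\frac1{2q})^n/n^{O(1)}$ such permutations.

  An interval that is invariant under $\pi$ straddles some cut, so it
  straddles the opposite cut, and hence all cuts.  So no proper
  interval is invariant, and the positroid is connected~\cite{arw}.
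  Each of the $q$ arcs $[a,b]$ is the complement of a dual arc, and so
  is a flacet.  No cell contains an arc or a dual arc.  By
  Lemma~\ref{lem:recover}, the matroid and these $q$ flacets determine
  $\pi$.  So each isomorphism class arises at most $n^{2q}$ times.
  Since $q$ is arbitrary, the result follows.
\end{proof}

\subsection{Flacets of excluded minors}
From now on, $M$ is an excluded minor of $\mathcal{P}$ on an $n$-set
$E$.  Both $M$ and $M^*$ are $3$-connected excluded minors, so we may
use the dual of each result.  Let $U$ be the set of elements $g$ for
which some flacet that contains $g$ does not survive the contraction
of $g$.  Dually, let $V$ be the set of $g$ for which some flacet that
misses $g$ does not survive the deletion of $g$.

\begin{lemma}\label{lem:U}
  For each $z\in E$, all elements of $U-z$ are hinges of $M/z$.  Also,
  $U\ne E$ or $V\ne E$.
\end{lemma}

\begin{proof}
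  If $g\in U-z$, then the restriction to some flacet $F$ is a parallel
  connection at $g$ of connected matroids with at least three elements
  each.  The restriction of $M/z$ to $F-z$ is still a parallel
  connection, and $g$ is in a circuit of each constituent.  So $g$ is
  a hinge.

  Whirls are positroids and $M(K_4)$ is not, so $M$ is neither a wheel
  nor a whirl.  By Tutte's wheels-and-whirls theorem and duality, we
  may assume that some $M/z$ is $3$-connected, and so simple.  Order
  $M/z$, and let $g$ start a longest arc.  By simplicity,
  $f^{-1}(g)<g-1$ and $g<f(g-1)$.  By Lemma~\ref{lem:hinge}, $g$ is
  not a hinge, so $g\notin U$.
\end{proof}

Fix $e\in E$.  Let $\cA^+$ be the set of minimal flacets that contain
$e$, and let $\cB^+$ be the set of maximal flacets that miss $e$.  By
Lemma~\ref{lem:pieces}(i), each member of $\cA^+$ survives the
contraction of any of its elements.  Dually, each member of $\cB^+$
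survives the deletion of any element outside it.  Let $\cA$ and $\cB$
consist of the members of $\cA^+$ and $\cB^+$ that are not stable at
$e$.

\begin{lemma}\label{lem:cut}
  The modular cut of $M\del e$ that defines $M$ is generated by $E-e$
  and the flats $A-e$ with $A\in\cA^+$.
\end{lemma}

\begin{proof}
  Let $Z$ be the closure of a nonspanning circuit through $e$, and let
  $K_1,\ldots,K_j$ be the components of $M/Z$.  As in the proof of
  Lemma~\ref{lem:between}, each $E-K_i$ is a flacet, so it contains a
  member of $\cA^+$.  We reach $Z-e$ from the flats $E-K_i-e$ by
  successively intersecting modular pairs.
\end{proof}

\begin{lemma}\label{lem:split}
  Let $F$ be any flacet of $M$.
  \begin{itemize}
  \item[(i)] No five of the sets $A-e$, with $A\in\cA$, are pairwise
    disjoint.
  \item[(ii)] The flacet $F$ does not split four pairwise disjoint
    sets $E-A$ with $A\in\cA$.
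  \item[(iii)] There are no $A_1,A_2,A_3\in\cA$ and distinct elements
    $y_0,y_2\notin F$ and $y_1,y_3,y_4\in F$ such that $y_i\in A_j$ if
    and only if $j\leq i$.
  \end{itemize}
\end{lemma}

\begin{proof}
  For (i), fix $g\ne e$.  Three of five such flacets would survive the
  same operation at $g$.  They would give three intervals that contain
  $e$, each with an element outside the other two.

  For (ii), pick an element of $F$ in each of four such sets.  By
  Lemma~\ref{lem:leaf}, for one of these elements, $g$, the other
  three lie in one component $K$ of $(M|F)/g$.  The three sets $E-A$
  that miss $g$ are disjoint intervals in a positroid order of $M/g$,
  and each meets both $K$ and $E-F$.  So $K$ interlaces $E-F$,
  contrary to Proposition~\ref{prop:pos}(i).

  For (iii), by Lemma~\ref{lem:leaf} we may assume that $y_1$ and
  $y_3$ are in one component $K$ of $(M|F)/y_4$.  The sets $A_j-y_4$
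  are intervals in a positroid order of $M/y_4$.  Considering $A_2$,
  the order is $y_0,y_1,y_2,y_3$ or $y_0,y_1,y_3,y_2$, up to reversal.
  In the first case $K$ interlaces $E-F$.  In the second,
  $A_3\subsetneq A_1$, contrary to minimality.
\end{proof}

\begin{lemma}\label{lem:long}
  Either $\cA$ has no ten members with pairwise disjoint complements,
  or $\cB$ has no ten pairwise disjoint members.
\end{lemma}

\begin{proof}
  Suppose that $S_1,\ldots,S_{10}$ are such complements and
  $B_1,\ldots,B_{10}$ are such members.  By the dual of
  Lemma~\ref{lem:split}(ii), each $S_i$ splits at most three sets
  $B_j$.  Each $B_j$ lies in at most one $S_i$.  So at most $40$ pairs
  $(S_i,B_j)$ intersect, and we may assume that $S_1,S_2,B_1,B_2$ are
  pairwise disjoint.

  Let $A=E-S_1$.  By Lemma~\ref{lem:pieces}(ii) and the maximality of
  $B_2$, the set $B_2$ is a component of $A-e$.  So each circuit in
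  $A$ through $e$ meets $B_2$.  Dually, $S_2$ is a component of
  $M/(B_1\cup e)$, so $e\in\cl(B_1\cup S_2)$.  This gives a circuit in
  $A$ through $e$ that misses $B_2$.
\end{proof}

Call $h$ \emph{special} for $e$ if there is a flacet $F$, with
$e,h\notin F$ and $h\ne e$, for which $F\cup\{e,h\}$ is a flacet of
rank $r(F)+1$.  This notion is self-dual.

\begin{lemma}\label{lem:special}
  At most eight elements are special for $e$.
\end{lemma}

\begin{proof}
  Let $F$ and $h$ be as above.  If $g\in F$ and $\{e,h,g\}$ is not a
  circuit, then $F\cup\{e,h\}$ survives each operation at $g$ that $F$
  survives.  At most one $g\in F$ forms such a circuit.  By duality,
  for all but at most two elements $g\notin\{e,h\}$, both flacets
  survive a common operation at $g$.

  So, given nine special elements, we can find one single-element
  minor, with $g$ removed, in which five of the pairs of flacets
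  survive.  In a positroid order of this minor, each of the five
  elements $h$ is adjacent to $e$, or else $e$ and $h$ are the two
  ends of $(F-g)\cup\{e,h\}$.  Hence two pairs $(F,h)$ and $(F',h')$
  of the second kind lie on the same side of $e$, say with $(F-g)\cup
  h\subseteq F'-g$.  Then the flat $F'-g$ of the minor spans $e$,
  which is a contradiction.
\end{proof}

Fix positroid orders $\sigma_0$ of $M\del e$ and $\tau_0$ of $M/e$.
Let $\cG$ be the set of intervals of $\sigma_0$ that become intervals
of $\tau_0$ when the special elements are removed from the ground set.
Define $\cG^*$ likewise, with $\sigma_0$ and $\tau_0$ interchanged.

\begin{lemma}\label{lem:generate}
  If $e\notin U$, then each $(\cG\cup\cB)$-order on $E-e$ is a
  positroid order of $M\del e$.
\end{lemma}

\begin{proof}
  Let the flacet $F$ survive the deletion of $e$.  We must show that
  $F-e$ is an interval.  If $F$ is stable at $e$, then $F-e\in\cG$.
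  Otherwise $e\notin F$, since $e\notin U$, and $M/(F\cup e)$ is
  disconnected.  Take $B\in\cB^+$ with $F\subseteq B$, so
  $B\in\cG\cup\cB$.  The set $E-B$ contains a cocircuit of $M/F$
  through $e$, so it meets each component $K$ of $M/(F\cup e)$.  The
  union of two intersecting intervals is an interval.  So it suffices
  to find, when $|K|\geq2$, a member of $\cG$ that contains $K$ and
  misses $F$.

  By the dual of Lemma~\ref{lem:pieces}(ii), $F_1=E-K$ is a flacet.
  It survives the contraction of $e$, so $K$ is an interval of
  $\tau_0$.  If $F_1-e$ is connected, then $K\in\cG$.  Otherwise let
  $F_2$ be the component of $F_1-e$ that contains $F$, and put
  $J=F_1-F_2-e$.  Since $K$ is a separator of $M/(F\cup e)$, we have
  $\lambda(J)=\sqcap(J,F_2\cup e)\leq1$.  So $J$ is a singleton
  $\{h\}$.  By Lemma~\ref{lem:pieces}(ii), $F_2$ is a flacet, so $h$
  is special.  Since $e$ and $h$ are parallel in $M/F_2$, the flacet
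  $F_2$ survives the deletion of $e$.  Thus $K\cup h\in\cG$.
\end{proof}

\subsection{Comparing the two orders}

\begin{prop}\label{prop:close}
  There is a permutation $\Pi$, independent of $M$, with the following
  property.  If $e\notin U$, then $E-e$ has linear orders $\sigma$ and
  $\tau$ such that
  \begin{itemize}
  \item[(i)] $\sigma$ is a positroid order of $M\del e$,
  \item[(ii)] $A-e$ is an interval of $\tau$ for each $A\in\cA^+$, and
  \item[(iii)] the relative permutation and its inverse avoid $\Pi$.
  \end{itemize}
  If also $e\notin V$, then $\tau$ can be taken to be a positroid
  order of $M/e$.
\end{prop}

\begin{proof}
  Cut $\sigma_0$ and $\tau_0$ at an element $z$ that is not special.
  Let $H$ consist of $z$ and the special elements, so $|H|\leq9$.  Fix
  the substitution decomposition of the two induced linear orders on
  $E-e-H$.  We modify the orders by rearranging the children of its
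  prime nodes.

  A \emph{$\sigma$-swap} interchanges, in the current order $\sigma$,
  two adjacent runs $P$ and $P'$ of children of a prime node.  We
  require that no element of $H$ lie among or next to these children,
  and that each member of $\cB$ contain $P\cup P'$, miss it, or lie in
  $P$ or in $P'$.  A $\tau$-swap is defined likewise, using the
  complements of the members of $\cA$.  For each $G\in\cG\cup\cG^*$,
  the trace on $E-e-H$ of $G$ or of its complement is a common linear
  interval of the original orders.  So swaps keep the members of
  $\cG\cup\cB$ intervals of $\sigma$.  Likewise, they keep the members
  of $\cG^*$ and the sets $A-e$, for $A\in\cA$, intervals of $\tau$.
  By Lemma~\ref{lem:generate} and its dual, (i), (ii), and the last
  assertion hold after any sequence of swaps.

  The \emph{leader} of a run is its first child in $\sigma$.  Make a
  swap whenever the leaders of its two runs are ordered differently by
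  $\sigma$ and $\tau$.  This decreases the pattern of one node
  lexicographically and changes no other, so the process stops.  Let
  $\sigma$ and $\tau$ be the final orders.

  A node has a \emph{$K$-grid} if its children can be divided into $K$
  runs of $\sigma$, the \emph{columns}, and into $K$ runs of $\tau$,
  the \emph{rows}, so that each row shares a child with each column.
  We claim that, for a large absolute constant $K$, no node has a
  $K$-grid.  Given this, the relative permutation on $E-e-H$ avoids
  any simple permutation that contains a $K$-grid.  Since $|H|\leq9$,
  property (iii) follows.

  Suppose that some node has a $K$-grid.  We will repeatedly pass to a
  long run of rows or columns.  First do so to ensure that no element
  of $H$ lies among or next to the rows in $\tau$ or the columns in
  $\sigma$.  The rest of the argument does not use $e\notin U$.  So,
  by Lemma~\ref{lem:long} and duality, we may assume that $\cA$ has no
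  ten members with pairwise disjoint complements.

  The union of two consecutive rows is split by some member of $\cA$.
  Otherwise any two adjacent children in it could be swapped, so
  $\sigma$ and $\tau$ would agree on these children, which the grid
  precludes.  If $A$ splits this union and one of $A-e$ and $E-A$
  contains no row, then that set lies within four consecutive rows.
  By Lemma~\ref{lem:split}(i) and our assumption, at most $13$ such
  sets are pairwise disjoint.  So some $A\in\cA$ contains one row and
  misses another.  This flacet $A$ splits every column.  It splits at
  most two children, so we may assume that it splits no child in any
  column.

  Let $\cB_A$ consist of the members of $\cB$ that $A$ splits.  By the
  duals of parts (i) and (ii) of Lemma~\ref{lem:split}, no four of
  these intervals of $\sigma$ are pairwise disjoint, nor are five of
  their complements in $E-e$.  So some set of nine elements meets all
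  of these intervals and all of their complements.  Pass to a run of
  columns that misses this set.  Each member of $\cB_A$ now meets the
  run in an initial or a final segment.  By the dual of
  Lemma~\ref{lem:split}(iii), there cannot be three segments of the
  same kind whose endpoints are separated from each other, and from
  the ends of the run, by two full columns.  So some union $\Gamma$ of
  seven consecutive columns is split by no member of $\cB_A$.

  A member of $\cB$ that splits $\Gamma$ is not split by $A$, so it
  contains no column.  Link two consecutive children in $\Gamma$ if
  such a member meets both, and call the maximal linked runs
  \emph{packets}.  No packet is split by $A$.  So the packets that meet
  the middle three columns lie in the middle five, and any two
  adjacent such packets may be swapped.  Their leaders therefore
  increase in $\tau$.  Since $A-e$ is an interval of $\tau$,
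  membership in $A$ changes at most twice along these packets.
  However, it changes within each of the three columns.  This
  contradiction proves the claim.
\end{proof}

Call $(\sigma,\tau)$ a \emph{close pair} for $(M,e)$ if it satisfies
(i)--(iii).  An antichain of intervals in an $m$-element cyclic order
is determined by its left ends, its right ends, and one of its
members, so there are $O(m4^m)$ of them.  By Lemma~\ref{lem:cut} and
Proposition~\ref{prop:mt}, there is a constant $c_0$ such that each
ordered positroid arises as $(M\del e,\sigma)$, for a close pair, from
at most $c_0^n$ matroids $M$.  With Lemma~\ref{lem:U}, this already
gives $x(n)\leq 2c_0^n\,n!$.

\subsection{Generic excluded minors}
Put $m=n-1$, and let $\Theta$ be the pattern
$$11,\quad 5,\,4,\,3,\,2,\quad 6,\quad 10,\,9,\,8,\,7,\quad 1.$$
Given $\gamma>0$, choose $\delta=\delta(\gamma)$ and $s=s(\gamma)$ as
in the next lemma.  Divide $\{1,\ldots,m\}$ into consecutive
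\emph{blocks} of length $s$, the last of which may be shorter.  An arc
is \emph{long} if its length is between $\delta m$ and $(1-\delta)m$.
An ordered positroid is \emph{$\gamma$-good} if it and its dual have
the following properties.
\begin{itemize}
\item[(G1)] All but at most $\gamma m$ arcs are long.
\item[(G2)] Each set of more than $\gamma m$ positions contains eleven
  positions, all in one block, on which $f$ has the pattern $\Theta$.
\end{itemize}

\begin{lemma}\label{lem:good}
  For each $\gamma>0$, there are $\delta>0$ and $s$ such that, for
  large $m$, at most $m!/(4c_0)^m$ ordered positroids on $m$ elements
  are not $\gamma$-good.
\end{lemma}

\begin{proof}
  At most $2^m(3\delta)^{\gamma m}m^m$ permutations fail (G1).  Suppose
  that (G2) fails for a set $Z$ that has $z_j$ elements in the $j$th
  block.  By Proposition~\ref{prop:mt}, the values of $f$ on these
  elements can be chosen in at most $(2Cm)^{z_j}/z_j!$ ways.  By
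  convexity, $\prod z_j!\geq(\gamma s/6)^{\gamma m}$ when $\gamma
  s\geq6$.  So at most $(4C)^m(\gamma s/6)^{-\gamma m}m^m$ permutations
  fail (G2).  Since $m^m\leq3^m\,m!$, it suffices to take $\delta$
  small and $s$ large.
\end{proof}

Fix a small $\varepsilon>0$.  Below we use finitely many values of
$\gamma$, all determined by $\varepsilon$.  Call $M$ \emph{generic}
if, for every close pair $(\sigma,\tau)$ for any $(M,e)$ or $(M^*,e)$,
the ordered positroid given by $\sigma$ is $\gamma$-good for each of
these values.  By Lemma~\ref{lem:good}, only $O(n!\,4^{-n})$ excluded
minors are not generic.  From now on, $M$ is generic.

An element $g\ne e$ is \emph{ordinary} for $e$ if it is not in $U\cup
V$, is not special for $e$, and is a hinge of neither $M\del e$ nor
$(M\del e)^*$.

\begin{lemma}\label{lem:ordinary}
  For each value of $\gamma$ in use, $|U|,|V|\leq3\gamma n+1$.  If
  $e\notin U$, then all but $13\gamma n$ elements are ordinary for
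  $e$.
\end{lemma}

\begin{proof}
  In a $\gamma$-good positroid, consider the hinges at which both arcs
  are long.  By Lemma~\ref{lem:hinge}, $f$ decreases on those in any
  one block.  So by (G1) and (G2) there are at most $3\gamma n$ hinges
  in all, and the same holds for the dual.  By Lemma~\ref{lem:U} and
  duality, we may assume that some element $e_0$ is not in $U$.  By
  Proposition~\ref{prop:close}, $M\del e_0$ has a good order, so
  $|V|\leq3\gamma n+1$ by the dual of Lemma~\ref{lem:U}.  In particular
  $V\ne E$, so the dual argument bounds $|U|$.  The last assertion now
  follows from Lemma~\ref{lem:special}.
\end{proof}

\begin{lemma}\label{lem:thick}
  Let $\alpha_1\subsetneq\alpha_2\subsetneq\alpha_3\subsetneq\alpha_4$
  be arcs for a positroid order of $N=M\del e$.  There is a flacet $F$
  of $M$ that survives the deletion of $e$ such that
  \begin{itemize}
  \item[(i)] $F-e$ contains $\alpha_2$ and lies in the interior of
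    $\alpha_3$, and
  \item[(ii)] $F$ is stable at each element that is ordinary for $e$
    and is either interior to $\alpha_1$ or outside $\alpha_4$.
  \end{itemize}
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:between} in $N$ to $\alpha_2$ and the dual arc
  of $\alpha_3$.  This gives a flacet $R$ of $N$; put $F=\cl_M(R)$.
  Let $g$ be ordinary, so $N\del g$ and $N/g$ are connected.  If $g$ is
  interior to $\alpha_1$, then $F-g$ is connected by
  Lemma~\ref{lem:cover}(ii).  Since $g\notin U$, the flacet $F$ is
  stable at $g$.

  If $g$ is outside $\alpha_4$, then $N/(R\cup g)$ is connected by the
  dual of that lemma.  So $M/(F\cup g)$ is connected unless $e$ is a
  loop of it, and in that case $g$ would be special.  Since $g\notin
  V$, again $F$ is stable at $g$.
\end{proof}

An occurrence of $\Theta$ that is formed by long arcs starting in one
block contains two nested quadruples of arcs.  Let $F$ and $F'$ be the
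flacets that Lemma~\ref{lem:thick} gives for the earlier and the later
quadruple.  These flacets cross.  Apart from $e$, the set $F-F'$ is an
interval within the block, and it contains the sixth position of the
occurrence and the position after it.

\begin{lemma}\label{lem:gain}
  For each generic $M$, we can choose $e\notin U$ and a close pair
  $(\sigma,\tau)$ so that each ordered positroid arises as $(M\del
  e,\sigma)$ for at most $2^{O(\varepsilon\log(1/\varepsilon))n}$
  matroids $M$.
\end{lemma}

\begin{proof}
  Fix $e_0\notin U$ and an $\varepsilon$-good order of $M\del e_0$, and
  put $s=s(\varepsilon)$.  Let $e$ be ordinary for $e_0$.  Since
  $e\notin U\cup V$, there is a close pair $(\sigma,\tau)$ for $(M,e)$
  in which $\tau$ is a positroid order of $M/e$.  Then $(\tau,\sigma)$
  is a close pair for $(M^*,e)$, so both orders are good.

  We first partition $E-e$ into $O(\varepsilon n)$ \emph{pieces}, each
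  of which has at most $s$ elements and is an interval of both $\sigma$
  and $\tau$.  Consider the long arcs of $M\del e_0$ that start in
  blocks not containing $e$.  Put those that have $e$ in their
  interior in one class, and those that miss $e$ in another.  For an
  occurrence of $\Theta$ within one class, the flacets $F$ and $F'$
  are stable at $e$.  So they give crossing intervals of both $\sigma$
  and $\tau$, and $F-F'$ is an interval of both orders.  By (G1) and
  (G2), all but $O(\varepsilon n)$ pairs of consecutive elements of
  $M\del e_0$ lie in such a set $F-F'$.  Ignore $e_0$ for the moment,
  merge the sets of this kind that intersect, and take the remaining
  elements as singletons.  Then restore $e_0$ as a singleton, and break
  up the at most two sets that it interrupts.  This gives the pieces.

  Let $\mathcal{J}$ be the antichain of minimal proper intervals of
  $\tau$ that span $e$.  By Lemma~\ref{lem:cut}, $M\del e$ and
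  $\mathcal{J}$ determine $M$.  If $[a,b]\in\mathcal{J}$, then by
  minimality $a$ is spanned in $M/e$ by $[a+1,b]$ but not by
  $[a+1,b-1]$.  So the members of $\mathcal{J}$ are arcs of $M/e$.  No
  two are nested, so (G2) with $\gamma=\varepsilon/s$ gives
  $|\mathcal{J}|\leq\varepsilon n/s$.  Break each piece that is split
  by a member of $\mathcal{J}$ into singletons.  The number $q$ of
  pieces is still $O(\varepsilon n)$.

  Given $(M\del e,\sigma)$ and $q$, there are at most $\binom nq$
  choices for the pieces.  By Proposition~\ref{prop:mt}, there are
  $2^{O(q)}$ choices for their order in $\tau$.  There are then
  $O(q4^q)$ choices for $\mathcal{J}$.
\end{proof}

\subsection{The last step}

\begin{lemma}\label{lem:last}
  The number of ordered positroids that arise as $(M\del e,\sigma)$,
  where $M$ is generic, $e\notin U$, and $(\sigma,\tau)$ is a close
  pair, is at most $\lceil
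  n/2\rceil!^2\,2^{O(\varepsilon\log(1/\varepsilon))n}$.
\end{lemma}

\begin{proof}
  Let $\pi$ be the permutation of $(M\del e,\sigma)$.  We will find a
  bounded number of disjoint \emph{classes}, each a union of a bounded
  number of intervals, where the bounds depend only on $\varepsilon$.
  Either $\pi$ will map a class of size at most $n/2$ into itself, or
  it will map two classes into each other, and this will account for
  all but $O(\varepsilon n)$ elements.  This suffices.  Indeed, the
  classes, the exceptional elements, and the set of their images can
  be chosen in $2^{O(\varepsilon\log(1/\varepsilon))n}$ ways.  There
  are then at most $\prod n_j!$ choices for $\pi$, where $n_j\leq n/2$
  and $\sum n_j\leq n$, and this product is at most $\lceil
  n/2\rceil!^2$.

  In this proof, long arcs are defined by $\delta=\delta(\varepsilon)$.
  Put $\eta=\varepsilon\delta/100$.  By Lemma~\ref{lem:ordinary}, we may
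  assume that all but $\eta n/2$ elements are ordinary for $e$.  Let
  $\cT_0$ be the set of flacets $F$ that survive the deletion of $e$,
  are stable at all but $\eta n$ elements, and satisfy
  $|F|,|E-F|\geq\delta n/2$.

  Let $\cO$ be a minimal non-circular family of flacets.  Since all
  proper minors of $M$ are positroids, the following holds.
  \begin{itemize}
  \item[(a)] If $g$ is not a witness, then some member of $\cO$ does
    not survive the deletion of $g$, and some member does not survive
    its contraction.
  \end{itemize}
  Each element is in at most five sides, so $\cO$ has at most
  $10/\delta$ members in $\cT_0$.  At all but $\varepsilon n$ elements,
  all of these members are stable.  So, by (a), $\cT_0\cup\{F\}$ is
  circular for every flacet $F$.

  Let $e'$ be a neighbor of $e$ in some $\cT_0$-order, and let $\cT$
  consist of the members of $\cT_0$ that do not separate $e$ from
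  $e'$.  Of any two members of $\cT_0$ that cross, at least one is in
  $\cT$.  Insert $e$ into $\sigma$ next to $e'$; this gives a
  $\cT$-order.

  A \emph{sandwich} is a triple $(\alpha,R,\beta)$, where $\alpha$ and
  $\beta$ are long arcs and $R\in\cT$, such that $R-e$ contains
  $\alpha$ and lies in the interior of $\beta$, and $R$ is stable at
  each ordinary element of $\alpha$ and of the dual arc of $\beta$.
  \begin{itemize}
  \item[(b)] Each set of more than $\varepsilon^2n$ long arcs contains
    both arcs of some sandwich.
  \end{itemize}
  To see this, note that more than $\varepsilon^2\eta n/5$ of the arcs
  end in one interval of length at most $\eta n/4$.  By (G2), these
  arcs include an occurrence of $\Theta$.  Its two flacets are in
  $\cT_0$ and they cross, so one of them is in $\cT$.  Take $\alpha$
  and $\beta$ to be the last and the first arc of the occurrence.

  If both arcs of a sandwich start in a set $X$ and end outside it,
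  then $R$ crosses $X$.  So (b) has the following consequence.
  \begin{itemize}
  \item[(c)] If no member of $\cT$ crosses $X$, then at most
    $\varepsilon^2n$ long arcs start in $X$ and end outside $X$.
  \end{itemize}

  Apply Proposition~\ref{prop:pc} to $\cT$.  In case (P), group
  consecutive parts into at most four intervals, each of size at most
  $n/2$.  By (c), these serve as the classes.  So assume case (C), with
  parts $X_1,\ldots,X_t$ in cyclic order.  The elements $e$ and $e'$
  are in the same part.

  Let $\mathcal{F}_i$ be the set of flacets that split $X_i$.  We claim
  that $\cT\cup\mathcal{F}_i$ is not circular for some $i$.  Otherwise,
  choose a $(\cT\cup\mathcal{F}_i)$-order $\rho_i$ for each $i$, with
  the parts in the order $X_1,\ldots,X_t$.  Form a new order by
  arranging each $X_i$ as in $\rho_i$.  Each flacet $F$ is an interval
  in some $\cT$-order, so it splits at most two parts.  If it splits
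  none, or just one, then it is clearly an interval in the new order.
  If it splits $X_i$ and $X_j$, then any third part shows which way
  around the circle $F$ runs.  So it runs the same way in $\rho_i$ and
  $\rho_j$, and again it is an interval.  Thus $M$ is a positroid,
  which is a contradiction.

  We may therefore take a minimal non-circular family
  $\cO\subseteq\cT\cup\mathcal{F}_1$.  Put $E'=X_3\cup\cdots\cup
  X_{t-1}$, ordered linearly by $\sigma$.  For $F\in\cO-\cT$, let $I_F$
  be the union of the parts in $E'$ that $F$ contains, and let $I_F^*$
  be the union of those that $F$ misses.  Since $F$ splits $X_1$, each
  of these sets is an initial or a final segment of $E'$.  If $F$
  splits $E'$, then its side contains $X_2$ or $X_t$.  So at most ten
  members of $\cO-\cT$ split $E'$, and each splits at most one part in
  $E'$.  It follows that there are at most $22$ segments $I_F$ and
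  $I_F^*$.  Also, the number of sides that meet $E'$ is bounded, and so
  is the number of witnesses in $E'$.

  For such a segment $I$, let $D(I)$ be what remains of $I$ after
  removing $\alpha$ for every sandwich $(\alpha,R,\beta)$ with
  $\beta\subseteq I$.  Let $D^*(I)$ be what remains after removing the
  dual arc of $\beta$ for every sandwich in which the dual arc of
  $\alpha$ lies in $I$.  Each of these sets is a union of $O(1/\delta)$
  intervals.  By (b), we have the following.
  \begin{itemize}
  \item[(d)] At most $\varepsilon^2n$ long arcs lie in $I$ and have an
    end in $D(I)$.  The same holds for dual arcs and $D^*(I)$.
  \end{itemize}
  If $g\in I_F-D(I_F)$ is ordinary, then $F$ contains a flacet $R$,
  with $g\in R$, for which $R-g$ is connected.  So $F$ survives the
  deletion of $g$.  Dually, $F$ survives the contraction of each
  ordinary element of $I_F^*-D^*(I_F^*)$.

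  Call a part \emph{large} if it has more than $\varepsilon n$ elements,
  and take each large part as a class.  By (c) and (G1),
  $O(\varepsilon n)$ arcs in all leave large parts, so $O(\varepsilon
  n)$ arcs enter them.  Let $Y$ be the union of the parts in $E'$ that
  are not large.  At most $3\varepsilon n$ elements are in neither $Y$
  nor a large part.

  All but $O(\varepsilon n)$ elements $g\in Y$ have these properties:
  $g$ is ordinary and is not a witness, all members of $\cO\cap\cT$
  are stable at $g$, no member of $\cO-\cT$ splits the part that
  contains $g$, and both $\pi(g)$ and $\pi^{-1}(g)$ are in $Y$.  For
  such $g$, since $g\notin U\cup V$, property (a) gives $g\in
  D(I_F)\cap D^*(I^*_{F'})$ for some $F,F'\in\cO-\cT$.  By (d) and
  (G1), after discarding $O(\varepsilon n)$ more elements, each of our
  segments $I$ satisfies the following implications.
  $$\begin{array}{l|cc}
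    & I\text{ initial} & I\text{ final}\\ \hline
    g\in D(I) & \pi^{-1}(g)>g & \pi(g)<g\\
    g\in D^*(I) & \pi(g)>g & \pi^{-1}(g)<g
  \end{array}$$
  Let $Y_1$ consist of the elements of $Y$ that are in $D(I_F)$ for
  some initial segment $I_F$, and put $Y_2=Y-Y_1$.  By the table, each
  remaining $g\in Y_1$ precedes both $\pi(g)$ and $\pi^{-1}(g)$, and
  each remaining $g\in Y_2$ follows both.  So, with $O(\varepsilon n)$
  exceptions, $\pi$ maps $Y_1$ into $Y_2$ and $Y_2$ into $Y_1$.  These
  are the last two classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemmas~\ref{lem:gain} and~\ref{lem:last} and the bound on the
  number of excluded minors that are not generic, for each small
  $\varepsilon>0$ and all large $n$,
  $$x(n)\leq O(n!\,4^{-n})+\lceil n/2\rceil!^2\,
  2^{O(\varepsilon\log(1/\varepsilon))n},$$ where the constant in the
  exponent is absolute.  Since $\lceil
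  n/2\rceil!^2=n!\,2^{-n}n^{O(1)}$, this gives $x(n)\leq
  n!\,2^{-n+o(n)}$.  Lemma~\ref{lem:lower} gives the matching lower
  bound, and Lemma~\ref{lem:p} then gives the ratio.
\end{proof}

\end{document}
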